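\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\borel}{{\mathbf{\Delta}_1^1}}
\newcommand{\cantorspace}{{{}^\omega 2}}
\newcommand{\bairespace}{{{}^\omega\omega}}
\newcommand{\linf}{{\ell_\infty}}
\newcommand{\cat}{{}^\frown}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Borel Weakly Compact Equivalence Relations Beyond $E_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $\borel$ equivalence relation on a Polish space. Following Clemens, $E$ is Borel weakly compact if and only if every symmetric $\borel$ coloring of the pairs of distinct $E$-classes by two colors has a homogeneous $\borel$ set $A$ with $E \leq_\borel E \upharpoonright A$.

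The relation $\linf$ identifies two sequences whose difference is bounded, and it is universal for $K_\sigma$ equivalence relations. $E_0$ is eventual equality, $E_3$ is its countable power, and $E_2$ is equality modulo the summable ideal.

Conley proved that $E_0$ is Borel weakly compact. The work of Clemens left open whether any relation above $E_0$ is. It will be shown that $\linf$ and $E_3$ are. Moreover, $\linf$ is prime, and every $\analytic$ equivalence relation on $\bairespace$ becomes equality, $\linf$, or trivial on a copy of $\linf$. In contrast, there is one invariant $\borel$ function of pairs which takes every real value on every copy of $E_2$. Up to bireducibility, $E_0$ and $E_3$ are the only nonsmooth Borel weakly compact relations among the $c_0$-products and $\ell_p$-products ($p < \infty$) of finite metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

An uncountable cardinal is weakly compact when it satisfies Ramsey's theorem for pairs. Clemens \cite{Clemens} began the systematic study of this property for quotients of Polish spaces, where sizes are compared by $\borel$ reducibility.

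Let $E$ be a $\borel$ equivalence relation on a Polish space $X$. For $A \subseteq X$, write $[A]^2_E$ for the set of ordered pairs of $E$-inequivalent points of $A$. An \textit{$E$-coloring} is a $\borel$ function on $[X]^2_E$ whose value at $(x,y)$ depends only on $([x]_E,[y]_E)$. $E$ is \textit{Borel weakly compact} if and only if each symmetric $E$-coloring with two colors is constant on $[A]^2_E$ for some $\borel$ set $A$ with $E \leq_\borel E \upharpoonright A$.

By the theorems of Ramsey and Galvin, equality on $\omega$ and equality on $\bbR$ are Borel weakly compact. Conley \cite{Conley} proved that $E_0$ is, and Chan and Meehan \cite{CM} gave a version for ordered pairs under $\mathsf{AD}$. Clemens showed that the property fails for $E_1$ and for equality of countable sets of reals. This left the problem of whether it holds for any $\borel$ equivalence relation strictly above $E_0$. No example appears to have been known. This paper will give two:

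\medskip\noindent\textbf{Theorem \ref{linf wc}.} Every $\linf$-coloring with values in $\cantorspace$, symmetric or not, is constant on a copy of $\linf$. In particular, $\linf$ is Borel weakly compact.

\medskip\noindent\textbf{Theorem \ref{E3 wc}.} $E_3$ is Borel weakly compact.

\medskip Thus the partition property fails for $E_1$ but returns at the top of the $K_\sigma$ relations. The proof also shows that $\linf$ is prime in the sense of Clemens (Corollary \ref{prime}). See \cite{Clemens} and \cite{Shani} for earlier results on primeness. It further gives the analog for $\linf$ of the Kanovei--Zapletal canonization theorem for $E_0$ (see \cite{KSZ}):

\medskip\noindent\textbf{Theorem \ref{canonization}.} Every $\analytic$ equivalence relation on $\bairespace$ agrees, on some copy of $\linf$, with equality, with $\linf$, or with the relation having one class.

\medskip The method has parallels in \cite{CM}. Chan and Meehan build their copies of $E_0$ by choosing an extension for one pair of nodes and copying it above all the other nodes. In the opposite direction, they cut a tuple of inequivalent points at the successive places where a distance first crosses a threshold, and they read a code from what happens there. Two similar devices appear here. An $\linf$-inequivalent pair is cut at the places where its distance first reaches $1, 2, 3, \ldots$, and the pieces are read as a run of a game. A copying construction then plants the reply of a winning strategy at every cut, for all pairs at once. The game takes the place of Baire category, since $\linf$ lacks the Mycielski property (Fact \ref{no mycielski}). It can be used in this way because an error of size one lets the two players exchange roles. The same error appears in the $c_0$ theorem of Gowers \cite{Gowers} and its infinite-dimensional version \cite{Kawach}. Those results concern vectors of a fixed finite height and will not be needed.

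For $E_2$, Chan and Meehan code an arbitrary real into three points by reading windows of prescribed mass. When the windows are read with the entropy functional of Odell and Schlumprecht \cite{OS}, two points suffice:

\medskip\noindent\textbf{Theorem \ref{E2 coding}.} Every $\ell_p$-product $E$, with $1 \leq p < \infty$, has a symmetric $E$-coloring which takes all values in $\cantorspace$ on every copy of $E_2$.

\medskip\noindent\textbf{Theorem \ref{classification}.} A nonsmooth $c_0$-product or $\ell_p$-product is Borel weakly compact if and only if it is bireducible with $E_0$ or $E_3$.

\medskip These products are described in Definition \ref{metric product}. Up to bireducibility they include $E_2$, ${}^\omega\bbR/c_0$, and every ${}^\omega\bbR/\ell_p$ with $1 \leq p < \infty$. A by-product is that $\cantorspace/E_2$ is not $2$-J\'onsson under $\mathsf{AD}$, which was asked in \cite{CM}. A classification of all Borel weakly compact relations is not obtained.

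\medskip The sections have the following contents.

Section \ref{basic} fixes notation and states the results that are quoted.

Section \ref{mycielski section} will introduce the game and carry out the copying construction. Section \ref{linf section} will derive the partition property and the primeness of $\linf$. Section \ref{canon section} will prove the canonization theorem.

Section \ref{E3 section} will treat $E_3$, for which a relative form of Baire category is enough.

Section \ref{structure section} will describe the ranges of reductions between metric products. This is applied in Section \ref{E2 section} to the coloring for $E_2$ and in Section \ref{classification section} to the classification.

\section{Basic Information}\label{basic}

\begin{definition}
For two sequences $u,v$ of natural numbers of the same finite or infinite length, let $d(u,v) = \sup_i |u(i) - v(i)|$. On $\bairespace$, put $x \ \linf \ y$ if and only if $d(x,y) < \infty$. An \textit{isometry} is a map $\Phi : \bairespace \rightarrow \bairespace$ which preserves $d$, including the value $\infty$. Continuity always refers to the product topology.
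\end{definition}

This version of $\linf$ is bireducible with ${}^\omega\bbR/\linf$, as one sees by listing the integer parts of the positive and negative parts of a real sequence. A continuous isometry is an injective reduction of $\linf$ to itself, so its range is $\borel$.

\begin{definition}
Fix $\rho : \omega \rightarrow \omega$ which takes each value infinitely often, and call $\rho^{-1}[\{i\}]$ the $i^\text{th}$ \textit{row}. Let $x, y \in \cantorspace$ and $D = \{n : x(n) \neq y(n)\}$. Then $x \ E_0 \ y$ means that $D$ is finite, $x \ E_1 \ y$ means that $D$ meets finitely many rows, $x \ E_2 \ y$ means that $\sum_{n \in D} \frac{1}{n+1} < \infty$, and $x \ E_3 \ y$ means that $D$ is finite in each row.
\end{definition}

\begin{fact}\label{quoted}
\textup{(i)} \textup{(\cite{Rosendal})} Every $K_\sigma$ equivalence relation, and in particular $E_1$, is $\borel$ reducible to $\linf$.

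\textup{(ii)} \textup{(\cite{KL})} $E_1$ is not $\borel$ reducible to the orbit equivalence relation of a $\borel$ action of a Polish group.

\textup{(iii)} \textup{(\cite{HKL}, \cite{HK})} A nonsmooth $E$ with $E \leq_\borel E_3$ satisfies $E \equiv_\borel E_0$ or $E \equiv_\borel E_3$.

\textup{(iv)} \textup{(\cite{Conley})} $E_0$ is Borel weakly compact.
\end{fact}

It is also well known that $E_3$ and $\linf$ lie strictly above $E_0$. Classical descriptive set theory is used as in \cite{Kechris}.

\begin{definition}
A \textit{copy of $F$ in $E$} is the range of a $\borel$ reduction of $F$ to $E$. The values of an $E$-coloring on a set $A$ are its values on $[A]^2_E$. The set is \textit{homogeneous} if there is at most one such value.
\end{definition}

By the first reflection theorem, a homogeneous $\analytic$ set is contained in a homogeneous $\borel$ set. Hence $E$ is Borel weakly compact if and only if every symmetric $E$-coloring with two colors has a homogeneous copy of $E$. It follows that the property is invariant under $\equiv_\borel$.

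The next fact says that $\linf$ does not have the $2$-Mycielski property studied in \cite{CM}.

\begin{fact}\label{no mycielski}
Let $C$ be the comeager set of $(x,y) \in {}^2(\bairespace)$ with $|x(n) - y(n)| > n$ for infinitely many $n$. No copy $A$ of $\linf$ satisfies $[A]^2_\linf \subseteq C$.
\end{fact}

\begin{proof}
On such a set, $x \mapsto (x(n)/(n+1) : n \in \omega)$ would reduce $\linf$ to ${}^\omega\bbR/c_0$. This contradicts Fact \ref{quoted} (i) and (ii).
\end{proof}

\section{A Mycielski Theorem for $\linf$}\label{mycielski section}

This section will define a notion of largeness for which the conclusion of Mycielski's theorem does hold.

\begin{definition}
A \textit{block} is a pair $\gamma = (u,v)$ of nonempty finite strings of natural numbers of equal length. It is a \textit{$k$-block} if and only if $d(u,v) \leq k$. Blocks are concatenated coordinatewise. Let $N_\gamma = \{(x,y) : u \subseteq x \wedge v \subseteq y\}$, and let $D_k$ be the closed set $\{(x,y) : d(x,y) \leq k\}$.

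For $e \in \omega$, let $[u,v]_e$ be the string obtained by moving each $u(i)$ toward $v(i)$ by $\min\{e, |u(i) - v(i)|\}$.
\end{definition}

If $(u,v)$ is a $k$-block, then $[u,v]_0 = u$, $[u,v]_e = v$ for $e \geq k$, and
\begin{equation}\label{lipschitz}
d([u,v]_e, [u,v]_{e'}) \leq \min\{k, |e - e'|\}.
\end{equation}
In particular, for $k \geq 1$, $(u,[u,v]_{k-1})$ is a $(k-1)$-block and $d(v,[u,v]_{k-1}) \leq 1$.

\begin{definition}\label{game}
Consider the following game. Player 1 opens with an integer $k_0 \geq 1$ and an arbitrary block. Player 2 answers with a $k_0$-block. These moves form round $k_0$. In round $k$, for $k > k_0$, player 1 plays a $k$-block and then player 2 plays a $k$-block. The \textit{outcome} is the concatenation $(x,y) \in {}^2(\bairespace)$ of all the blocks.

A strategy \textit{forces} $C \subseteq {}^2(\bairespace)$ if and only if all of its outcomes lie in $C$. $C$ is \textit{large} if and only if player 2 has a strategy forcing $C$.
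\end{definition}

Large sets are nonempty. The complement of $\linf$ is large, since player 2 can play $(\langle 0 \rangle, \langle k \rangle)$ in round $k$.

\begin{theorem}\label{fusion}
Suppose $C \subseteq {}^2(\bairespace)$ is large and $C \cap D_k$ is comeager in $D_k$ for each $k \geq 1$. Then there is a continuous isometry $\Phi$ so that $(\Phi(x),\Phi(y)) \in C$ whenever $x \neq y$.
\end{theorem}

\begin{proof}
Let $\tau$ be a strategy for player 2 forcing $C$. For each $k \geq 1$, let $(U^k_n : n \in \omega)$ be a decreasing sequence of dense open subsets of $D_k$ whose intersection lies in $C$.

Let $K_n = {}^n(n+1)$. Define $\pi_n : \bairespace \rightarrow K_n$ by $\pi_n(x)(i) = \min\{x(i),n\}$. Note that $\pi_n(x)$ determines $\pi_m(x)$ for $m \leq n$. Also $d(\pi_n(x),\pi_n(y))$ is nondecreasing in $n$ with limit $d(x,y)$.

A \textit{task} is a tuple $T = (n,k,s,t)$ with $s,t \in K_n$ and $1 \leq k \leq d(s,t)$. It \textit{belongs} to $(x,y)$ if $\pi_n(x) = s$ and $\pi_n(y) = t$. List the tasks in order type $\omega$ so that $(n,k)$ is lexicographically nondecreasing. A $k$-block $(u_T,v_T)$ will be chosen for each task $T$. It is copied to all $r \in K_n$ by
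$$f_T(r) = [u_T,v_T]_{d(s,r)}.$$
Let $\Phi(x)$ be the concatenation of the strings $f_T(\pi_n(x))$ in the order of the list. The length of $f_T(r)$ does not depend on $r$, and $\Phi$ is continuous. However the blocks are chosen, the following hold for all $x,y$ and $T = (n,k,s,t)$:

\noindent (a) The contribution of $T$ to $(\Phi(x),\Phi(y))$ is a $\min\{k, d(\pi_n(x),\pi_n(y))\}$-block. This follows from (\ref{lipschitz}).

\noindent (b) If $T$ belongs to $(x,y)$, this contribution is $(u_T,v_T)$. The part $\eta_T$ of $(\Phi(x),\Phi(y))$ which precedes it depends only on $T$ and the blocks chosen for earlier tasks.

For an integer $j$ with $1 \leq j \leq d(x,y)$, let $n_j$ be least with $d(\pi_{n_j}(x),\pi_{n_j}(y)) \geq j$. Let $T_j(x,y) = (n_j,j,\pi_{n_j}(x),\pi_{n_j}(y))$. Tasks of this form are called \textit{records}. The records $T_1(x,y), T_2(x,y), \ldots$ appear in the list in this order, and each one determines its predecessors. A task $(n,k,s,t)$ which is listed no later than $T_j(x,y)$ has $n < n_j$ or $k \leq j$. So (a) gives:

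\noindent (c) The part of $(\Phi(x),\Phi(y))$ up to and including the contribution of $T_j(x,y)$ is a $j$-block.

Now choose $(u_T,v_T) = \alpha_T \cat \beta_T$ by recursion on the list. Let $\alpha_T$ be a $k$-block beginning with $(\langle 0 \rangle, \langle k \rangle)$. If $\eta_T$ is empty or a $k$-block, use density to arrange that $N_{\eta_T \cat \alpha_T} \cap D_k \subseteq U^k_n$.

If $T$ is not a record, let $\beta_T = (\langle 0 \rangle, \langle 0 \rangle)$. Suppose $T = T_k(x,y)$, and write $T_j$ for $T_j(x,y)$. By (b), the blocks $\beta_{T_1}, \ldots, \beta_{T_{k-1}}$ occupy successive places in $\eta_T \cat \alpha_T$. Regard them as the moves of player 2 in rounds $1, \ldots, k-1$ of a run with $k_0 = 1$. Regard the $k$ remaining pieces as the moves of player 1. The $j^\text{th}$ piece ends with $\alpha_{T_j}$, so it is nonempty, and it is a $j$-block by (c). Hence this is a legal position. It depends only on $T$, and by recursion it follows $\tau$. Let $\beta_T$ be the reply of $\tau$. This completes the construction.

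By (a), $d(\Phi(x),\Phi(y)) \leq d(x,y)$. The first entries of the blocks $\alpha_{T_j(x,y)}$ give the reverse inequality. If $d(x,y) = \infty$, then the records of $(x,y)$ exhibit $(\Phi(x),\Phi(y))$ as an outcome of $\tau$. If $d(x,y) = k$ with $1 \leq k < \infty$, then $(n,k,\pi_n(x),\pi_n(y))$ is a task for all large $n$, and so $(\Phi(x),\Phi(y)) \in \bigcap_n U^k_n$. In both cases the pair belongs to $C$.
\end{proof}

\begin{corollary}\label{fusion corollary}
If $C$ is large, then there is a continuous isometry whose range $A$ satisfies $[A]^2_\linf \subseteq C$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{fusion} to $C \cup \bigcup_k D_k$.
\end{proof}

\section{$\linf$ Is Borel Weakly Compact}\label{linf section}

Call $A \subseteq {}^2(\bairespace)$ \textit{invariant} if membership of $(x,y)$ in $A$ depends only on the $\linf$-classes of $x$ and $y$. This section will show that the large sets form a countably complete filter which decides every invariant $\analytic$ set.

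\begin{lemma}\label{intersection}
A countable intersection of large sets is large.
\end{lemma}

\begin{proof}
For $m \in \omega$, let $\tau_m$ be a strategy for player 2 forcing $C_m$. Suppose player 1 opens with $k_0$. In round $k$, player 2 plays $\beta^0_k \cat \cdots \cat \beta^{k - k_0}_k$, where $\beta^m_k$ is the reply of $\tau_m$ in an auxiliary run.

The $m^\text{th}$ auxiliary run opens with the integer $k_0 + m$ and with everything written before $\beta^m_{k_0 + m}$. For $k > k_0 + m$, the move of player 1 in its round $k$ is everything written between $\beta^m_{k-1}$ and $\beta^m_k$. This is a $k$-block, and it is nonempty since it contains the actual move of player 1. Every auxiliary run has the same outcome as the actual run. So the outcome lies in each $C_m$.
\end{proof}

The next lemma is an instance of the classical unfolding argument.

\begin{lemma}\label{unfolding}
If $A \subseteq {}^2(\bairespace)$ is $\analytic$, then player 1 can force $A$ or the complement of $A$ is large.
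\end{lemma}

\begin{proof}
Write $A$ as the projection of a $G_\delta$ set $R \subseteq {}^2(\bairespace) \times \cantorspace$. Modify the game so that player 1 also plays one bit in each round, producing $w \in \cantorspace$, and wins if and only if $(x,y,w) \in R$. This is a $G_\delta$ game with countably many moves, so it is determined. A winning strategy for player 1 forces $A$ when the bits are hidden.

Suppose $\tau$ wins for player 2. In round $k_0 + j$ of the original game, player 2 writes one block $\beta_w$ for each $w \in {}^{j+1}2$, in lexicographic order. The block $\beta_w$ is the reply of $\tau$ in an auxiliary position with bits $w$. If $j = 0$, this position opens with $k_0$ and everything written before $\beta_w$. If $j > 0$, it extends the position which ended with $\beta_{w \upharpoonright j}$, and the new move of player 1 consists of the bit $w(j)$ and everything written since $\beta_{w \upharpoonright j}$. These moves are legal as in Lemma \ref{intersection}. If $(x,y)$ is the outcome, then for each $w \in \cantorspace$ some run following $\tau$ produces $(x,y,w)$. Hence $(x,y) \notin A$.
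\end{proof}

\begin{lemma}\label{stealing}
If $A$ is invariant and player 1 can force $A$, then $A$ is large.
\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy for player 1 forcing $A$, and let $k_0$ be its opening integer. Player 2 will consult an auxiliary run which follows $\sigma$. Suppose the actual run opens with the integer $l$, and let $m = \max\{l, k_0 + 1\}$. Before round $m$, player 2 plays blocks of zeros in both runs. In the actual round $m$, player 2 begins the move with a block of zeros. The length of this block and the length of the auxiliary move of player 2 in round $m - 1$ can be chosen so that the two runs then have equal length.

From then on, in each round $k \geq m$, player 2 copies into the actual run the $k$-block which $\sigma$ plays in the auxiliary round $k$. The actual player 1 continues with a $(k+1)$-block $(u,v)$. The $k$-block $(u,[u,v]_k)$ is entered as the move of player 2 in the auxiliary round $k$.

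Let $(x,y)$ be the actual outcome and $(x',y') \in A$ be the auxiliary outcome. For all large $n$, $x(n) = x'(n)$ and $|y(n) - y'(n)| \leq 1$. By invariance, $(x,y) \in A$.
\end{proof}

\begin{theorem}\label{linf wc}
Every $\linf$-coloring $c$ with values in $\cantorspace$ is constant on the range of some continuous isometry. In particular, $\linf$ is Borel weakly compact.
\end{theorem}

\begin{proof}
Each set $A_i = \{(x,y) \in [\bairespace]^2_\linf : c(x,y)(i) = 1\}$ is invariant and $\borel$. By Lemmas \ref{unfolding} and \ref{stealing}, $A_i$ or its complement is a large set $C_i$. By Lemma \ref{intersection}, $\bigcap_i C_i$ is large. Apply Corollary \ref{fusion corollary}.
\end{proof}

By Fact \ref{quoted} (i), such a coloring has a homogeneous copy of every $K_\sigma$ equivalence relation.

\begin{corollary}
$(\mathsf{ZF + AD})$ Let $W = \bairespace/\linf$. Every function from $[W]^2_=$ to $\cantorspace$ is constant on $[V]^2_=$ for some $V \subseteq W$ in bijection with $W$.
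\end{corollary}

\begin{proof}
Repeat the last proof with $\mathsf{AD}$ in place of Lemma \ref{unfolding}. Strategies are coded by reals, so $\mathsf{AD}$ allows countably many of them to be chosen.
\end{proof}

In \cite{Clemens}, a relation is called \textit{prime} if it satisfies the first conclusion of the next result for all $\borel$ $F$.

\begin{corollary}\label{prime}
Let $F$ be a $\analytic$ equivalence relation and $f$ be a $\borel$ homomorphism from $\linf$ to $F$. Then $\linf \leq_\borel F$, or $f$ maps a copy of $\linf$ into one $F$-class.

If $\linf \leq_\borel \prod_{n \in \omega} F_n$ where each $F_n$ is $\analytic$, then $\linf \leq_\borel F_n$ for some $n$.
\end{corollary}

\begin{proof}
The set $A = \{(x,y) : f(x) \ F \ f(y)\}$ is invariant and $\analytic$, so $A$ or its complement is large. Take $\Phi$ from Corollary \ref{fusion corollary}. In the first case $f \circ \Phi$ maps into one class. In the second case it is a reduction.

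A reduction to $\prod_n F_n$ gives such sets $A_n$ with $\bigcap_n A_n = \linf$. Since the complement of $\linf$ is large, Lemma \ref{intersection} shows that some $A_n$ is not large. The second case holds for this $n$.
\end{proof}

\section{Canonization on Copies of $\linf$}\label{canon section}

In this section $F$ is a $\analytic$ equivalence relation on $\bairespace$. It need not be invariant. Transitivity will substitute for invariance in the next two lemmas.

\begin{lemma}\label{meager case}
If $F \cap D_1$ is meager in $D_1$, then the complement of $F$ is large.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{unfolding} gives a strategy $\sigma$ for player 1 forcing $F$. Let it open with $k_0$ and $(u,v)$. Let $(U_k : k \in \omega)$ be decreasing dense open subsets of $D_1$ whose intersection misses $F$. Points $x,y,y'$ will be built so that $(x,y)$ and $(x,y')$ are the outcomes of a first and a second run following $\sigma$, and $(y,y') \in \bigcap_k U_k$. Then $y \ F \ x \ F \ y'$ is a contradiction.

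Begin with $(u \cat 0, v \cat 0, v \cat 0)$. At the start of step $k > k_0$, both runs end with a move of player 2 in round $k - 1$, which may still be lengthened. The parts of $y$ and $y'$ built so far form a $1$-block. Step $k$ has three parts.

\noindent (1) Let $(a,b)$ be the move of $\sigma$ in round $k$ of the first run. Append $(a,b,[a,b]_{k-1})$. In the second run, this legally lengthens the move of player 2 in round $k - 1$.

\noindent (2) Let $(e,f)$ be the move of $\sigma$ in round $k$ of the second run. Append $(e,f,f)$. In the first run, this begins the move of player 2 in round $k$.

\noindent (3) Append $(g,g,g')$, where the $1$-block $(g,g')$ is chosen by density to guarantee $(y,y') \in U_k$. In both runs, this is part of the move of player 2 in round $k$.

The situation required at the start of step $k + 1$ now holds.
\end{proof}

\begin{lemma}\label{nonmeager case}
Suppose $F \cap D_k$ is nonmeager in $D_k$ for some $k \geq 1$. Then there is a string $u$ so that $F$ is comeager in $D_j \cap N_{(u,u)}$ for all $j \geq 1$.
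\end{lemma}

\begin{proof}
$F$ has the Baire property in each $D_j$. So it is comeager in $D_k \cap N_{(u,v)}$ for some $k$-block $(u,v)$. Fix $j \geq 1$. Let $Z$ be the space of tuples $(x_0, \ldots, x_j, y_1, \ldots, y_j)$ so that $d(x_0,x_j) \leq j$ and all the pairs $(x_{i-1},y_i)$ and $(x_i,y_i)$ lie in $D_k \cap N_{(u,v)}$. These conditions are coordinatewise, so $Z$ is a product of countable discrete spaces.

The maps sending a tuple to $(x_{i-1},y_i)$ or to $(x_i,y_i)$ are onto $D_k \cap N_{(u,v)}$: take all the $x_i$ equal and all the $y_i$ equal. The map sending it to $(x_0,x_j)$ is onto $D_j \cap N_{(u,u)}$: interpolate with steps of size at most one, and let $y_i$ agree with $x_i$ past $u$. Each of these maps is a product of surjections between discrete spaces, and so is continuous and open. Hence comeagerly many tuples satisfy $x_{i-1} \ F \ y_i \ F \ x_i$ for all $i$, and therefore $x_0 \ F \ x_j$. By the Baire property, $F$ is comeager in $D_j \cap N_{(u,u)}$.
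\end{proof}

\begin{theorem}\label{canonization}
There is a continuous isometry $\Phi$ so that $\{(x,y) : \Phi(x) \ F \ \Phi(y)\}$ is equality, $\linf$, or ${}^2(\bairespace)$.
\end{theorem}

\begin{proof}
(Case I) $F \cap D_k$ is meager in $D_k$ for all $k \geq 1$. By Lemma \ref{meager case}, Theorem \ref{fusion} applies to the complement of $F$. The resulting pullback is equality.

(Case II) Otherwise, take $u$ from Lemma \ref{nonmeager case}. Theorem \ref{fusion} applies to
$$\{(x,y) : d(x,y) = \infty \vee (u \cat x) \ F \ (u \cat y)\}$$
and gives an isometry $\Phi_0$. The pullback $F'$ of $F$ by the isometry $x \mapsto u \cat \Phi_0(x)$ contains $\linf$. So $F'$ is invariant, and $F'$ or its complement is large. Compose with the isometry given by Corollary \ref{fusion corollary}. The pullback becomes ${}^2(\bairespace)$ or $\linf$, respectively.
\end{proof}

\section{$E_3$ Is Borel Weakly Compact}\label{E3 section}

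By \cite{CM}, $E_3$ also lacks the $2$-Mycielski property, since every copy contains inequivalent points which agree on the first row. This section will show that, for colorings, the index of the first inequivalent row is the only obstruction.

\begin{definition}
For $(x,y) \in [\cantorspace]^2_{E_3}$, let $\nu(x,y)$ be the least $i$ so that $x$ and $y$ differ infinitely often in row $i$. Let $Z_i$ be the closed set of pairs which agree on all rows below $i$.
\end{definition}

\begin{theorem}\label{E3 wc}
Let $c$ be an $E_3$-coloring with values in $\cantorspace$. There is a continuous reduction $\Phi$ of $E_3$ to itself so that $c(\Phi(x),\Phi(y))$ depends only on $\nu(x,y)$.

$E_3$ is Borel weakly compact.
\end{theorem}

\begin{proof}
$Z_i$ is a product of finite sets, and $\nu = i$ on a comeager subset of it. By the topological zero-one law, $c$ takes one value $c_i$ on a comeager subset of $Z_i$. Choose decreasing dense open sets $U^i_n \subseteq Z_i$ so that $\nu = i$ and $c = c_i$ on $\bigcap_n U^i_n$.

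Choose consecutive nonempty finite intervals $J_n$ covering $\omega$ and $v^0_n, v^1_n \in {}^{J_n}2$ with the following properties, where $i = \rho(n)$:

\noindent (i) $v^0_n$ and $v^1_n$ agree on the rows below $i$.

\noindent (ii) If $a,b \in {}^{\min J_n}2$ agree on the rows below $i$ and $e \in 2$, then every member of $Z_i$ extending $(a \cup v^e_n, b \cup v^{1-e}_n)$ lies in $U^i_n$.

This is done by running through the finitely many triples $(a,b,e)$ and lengthening the two strings once for each. Let $\Phi(x) = \bigcup_n v_n^{x(n)}$.

By (i), a difference between $\Phi(x)$ and $\Phi(y)$ in row $j$ lies in some $J_n$ with $x(n) \neq y(n)$ and $\rho(n) \leq j$. Hence $x \ E_3 \ y$ implies $\Phi(x) \ E_3 \ \Phi(y)$. Now suppose $\nu(x,y) = i$. For the same reason, $\Phi(y)$ has a finite modification $y'$ with $(\Phi(x),y') \in Z_i$. There are infinitely many $n$ in row $i$ with $x(n) \neq y(n)$. For all large such $n$, (ii) gives $(\Phi(x),y') \in U^i_n$. So $\Phi(x)$ and $\Phi(y)$ are inequivalent and have color $c_i$.

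If $c$ has finitely many values, choose an infinite $H \subseteq \omega$ on which $i \mapsto c_i$ is constant. The points which vanish on all rows outside $H$ form a copy of $E_3$. Its image under $\Phi$ is homogeneous.
\end{proof}

\section{The Structure of Metric Products}\label{structure section}

\begin{definition}\label{metric product}
Let $(X_n,d_n)$ be nonempty finite metric spaces and $X = \prod_n X_n$. For $1 \leq p < \infty$, their \textit{$\ell_p$-product} is the relation $E$ on $X$ which holds of $x,y$ if and only if $(d_n(x(n),y(n)) : n \in \omega) \in \ell_p$. Their \textit{$c_0$-product} is defined in the same way from $c_0$. Relations of either kind are \textit{metric products}. For $J \subseteq \omega$, let $d_J(x,y)$ be the $\ell_p$-norm, respectively the supremum, of $(d_n(x(n),y(n)) : n \in J)$.

A \textit{$\delta$-chain} is a finite sequence whose consecutive terms are at distance at most $\delta$. A metric product is \textit{connected} if and only if there are $\varepsilon > 0$ and $\delta_n \rightarrow 0$ so that each $X_n$ contains a $\delta_n$-chain whose ends are at distance at least $\varepsilon$.
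\end{definition}

For either kind of product, $x \ E \ y$ if and only if $d_{[l,\omega)}(x,y) \rightarrow 0$ as $l \rightarrow \infty$. So if $(I_j : j \in \omega)$ partitions $\omega$ into consecutive finite intervals, then
\begin{equation}\label{sandwich}
\textstyle\sum_j d_{I_j}(x,y) < \infty \ \Rightarrow \ x \ E \ y \ \Rightarrow \ d_{I_j}(x,y) \rightarrow 0.
\end{equation}

$E_2$ is a connected $\ell_1$-product, as one sees by grouping the coordinates into the intervals $[2^n - 1, 2^{n+1} - 1)$. The relations ${}^\omega\bbR/\ell_p$ and ${}^\omega\bbR/c_0$ are bireducible with the corresponding connected products of the grids $\{i2^{-n} : 0 \leq i \leq 2^n\}$: replace each real by its nearest points in the intervals $[m,m+1]$ for $m \in \mathbb{Z}$, translate these to $[0,1]$, and round.

The next lemma plays the role of the $E_2$-trees of \cite{CM}. Its proof is the stabilization argument of Dougherty and Hjorth \cite{DH}. It applies to every $\borel$ reduction, since such a map is continuous on a dense $G_\delta$ set.

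\begin{lemma}\label{structure}
Let $F$ be a connected metric product on $Y = \prod_n Y_n$ and $E$ be a metric product on $X$. Let $C \subseteq Y$ be a dense $G_\delta$ set and $\Phi : C \rightarrow X$ be a continuous reduction of $F \upharpoonright C$ to $E$. Then there is an $r > 0$ so that for every sequence $(r_i : i \in \omega)$ in $(0,r)$, there are $a,b \in X$ and finite intervals $J_0 < J_1 < \cdots$ satisfying:

\noindent \textup{(i)} $r_i \leq d_{J_i}(a,b) \leq (1 + 2^{-i})r_i$.

\noindent \textup{(ii)} For each $B \subseteq \omega$, the point $a_B$ which agrees with $b$ on $\bigcup_{i \in B} J_i$ and with $a$ elsewhere is $E$-equivalent to a point of $\Phi[C]$.
\end{lemma}

\begin{proof}
Write $C = \bigcap_j U_j$ with the $U_j$ decreasing and dense open. Let $n_0 = l_0 = 0$. Suppose $n_j$ and $l_j$ are given, and let $s,s'$ range over $\prod_{n \leq n_j} Y_n$. The set $W$ of $z \in \prod_{n > n_j} Y_n$ with $s \cat z \in C$ for all $s$ is a dense $G_\delta$. For each $z \in W$ there is an $l > l_j$ with
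$$(\forall s,s')\big(d_{[l,\omega)}(\Phi(s \cat z),\Phi(s' \cat z)) \leq 2^{-j}\big).$$
For fixed $l$ this condition is closed in $W$. By the Baire category theorem, one value $l = l_{j+1}$ works for all $z \in W$ extending some finite string $t_j$. Lengthen $t_j$ so that, for each $s$, $\Phi(s \cat z) \upharpoonright l_{j+1}$ is the same for all such $z$ and every extension of $s \cat t_j$ lies in $U_j$. Let $n_{j+1}$ be the first coordinate after $t_j$.

Let $P$ be the set of $y \in Y$ which agree with every $t_j$. Its free coordinates are the $n_j$. Every finite modification of a point of $P$ lies in $C$. Hence for $y,y' \in P$:

\noindent (a) If $y$ and $y'$ agree at $n_0, \ldots, n_j$, then $\Phi(y) \upharpoonright l_{j+1} = \Phi(y') \upharpoonright l_{j+1}$.

\noindent (b) If they agree at $n_i$ for all $i > j$, then $d_{[l_{j+1},\omega)}(\Phi(y),\Phi(y')) \leq 2^{-j}$.

Fix $y^* \in P$ and let $I_j = [l_j,l_{j+1})$. For $e \in Y_{n_j}$, change the value of $y^*$ at $n_j$ to $e$, apply $\Phi$, and let $f_j(e)$ be the restriction of the result to $I_j$. For $y \in P$, let $\Psi(y) = \bigcup_j f_j(y(n_j))$. Comparing $y$ with the point which agrees with $y^*$ below $n_j$ and with $y$ elsewhere, (a) and (b) give $d_{I_j}(\Psi(y),\Phi(y)) \leq 2^{-j+1}$. By (\ref{sandwich}), $\Psi(y) \ E \ \Phi(y)$. So $\Psi$ reduces $F \upharpoonright P$ to $E$.

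Consider the image under $f_j$ of the given chain in $Y_{n_j}$, with the metric $d_{I_j}$. Its largest step tends to $0$ as $j \rightarrow \infty$. Otherwise, choose infinitely many $j$, and a step for each, so that the image steps are bounded below and the $\delta_{n_j}$ are summable. This gives equivalent points with inequivalent images under $\Psi$. Similarly, the distance between the ends of the image chain is at least some $r > 0$ for all large $j$. Otherwise these distances are summable along an infinite set of $j$, which gives inequivalent points with equivalent images.

Let $a$ be the union of the first terms of the image chains. For each $i$ in turn, choose a new large $j$ for which the steps are at most $2^{-i}r_i$. Let $J_i = I_j$, and let $b \upharpoonright J_i$ be the first term of that image chain at distance at least $r_i$ from $a \upharpoonright J_i$. Let $b$ agree with $a$ elsewhere. Then (i) holds, and each $a_B$ is in the range of $\Psi$.
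\end{proof}

\section{$E_2$ Is Not Borel Weakly Compact}\label{E2 section}

An inequivalent pair in an $\ell_p$-product determines a measure of infinite mass on $\omega$. This section will read a real from that measure. The functional $G$ below is the entropy of \cite{OS} for Tsirelson's space. Entropy was applied to spaces of this kind by Maurey \cite{Maurey}, and Lemma \ref{RIS} is a form of the usual estimate for rapidly increasing sequences. The needed estimates are proved in full.

For $h : \omega \rightarrow [0,\infty)$ and $J \subseteq \omega$, let $|h| = \sum_n h(n)$ be the \textit{mass} of $h$, and let $Jh$ be the product of $h$ with the indicator of $J$. Write $g < h$ if $\max\supp g < \min\supp h$. Logarithms are natural. Tsirelson's norm \cite{FJ} is a norm on the finitely supported sequences which does not increase when coordinates are deleted and which satisfies
$$\|x\| = \max\Big\{\|x\|_\infty, \ \frac{1}{2}\sup \sum_{i = 1}^m \|I_i x\|\Big\}.$$
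The supremum is over all intervals $I_1 < \cdots < I_m$ with $m \leq \min I_1$.

\begin{definition}
Let $G(0) = 0$. For a finitely supported nonzero $h \geq 0$, let
$$G(h) = \max \sum_{n \in \supp h} h(n)\log\frac{x(n)}{h(n)},$$
where $x \geq 0$ ranges over the vectors with $\supp x = \supp h$ and $\|x\| \leq |h|$. By compactness, the maximum is attained at some $x_h$.

If $\mathcal{P}$ is a finite family of disjoint intervals covering $\supp h$, let $\partial(h,\mathcal{P}) = G(h) - \sum_{P \in \mathcal{P}} G(Ph)$.
\end{definition}

Rescaling shows that every finitely supported $x \geq 0$ which is positive on $\supp h$ satisfies
\begin{equation}\label{rescale}
\sum_{n \in \supp h} h(n)\log\frac{x(n)}{h(n)} \leq G(h) + |h|\log\frac{\|x\|}{|h|}.
\end{equation}

\begin{lemma}\label{entropy}
\textup{(i)} $G(g + h) \geq G(g) + G(h)$. Hence $\partial \geq 0$.

\textup{(ii)} If $|\mathcal{P}| \leq \min\supp h$, then $\partial(h,\mathcal{P}) \leq |h|\log 2$.

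\textup{(iii)} Fix $m$. Let $h,h'$ have mass at most $2$ and supports above $m$, covered by $\mathcal{P}$ with $|\mathcal{P}| \leq m$. Then $\partial(h,\mathcal{P}) - \partial(h',\mathcal{P}) \rightarrow 0$ uniformly as $\sum_n |h(n) - h'(n)| \rightarrow 0$.
\end{lemma}

\begin{proof}
(i) Use $x_g + x_h$ and the concavity of the logarithm at each coordinate.

(ii) Discard the intervals missing $\supp h$, and shrink the rest to lie above $\min\supp h$. Then $\sum_P \|Px_h\| \leq 2\|x_h\| \leq 2|h|$. By (\ref{rescale}) and concavity,
$$\partial(h,\mathcal{P}) \leq \sum_P |Ph|\log\frac{\|Px_h\|}{|Ph|} \leq |h|\log 2.$$

(iii) By comparing both functions with their minimum, one may assume $h' = h + g$ with $g \geq 0$. Apply (\ref{rescale}) to $h$ and to $g$ with $x = x_{h + g}$. Since $h,g \leq h + g$, this gives
$$0 \leq G(h + g) - G(h) - G(g) \leq |h|\log\frac{|h + g|}{|h|} + |g|\log\frac{|h + g|}{|g|} \leq |g| + |g|\log\frac{2}{|g|}.$$
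The same holds on each $P \in \mathcal{P}$. So $\partial(h + g,\mathcal{P}) - \partial(h,\mathcal{P}) - \partial(g,\mathcal{P}) \rightarrow 0$ uniformly as $|g| \rightarrow 0$. Finally, $0 \leq \partial(g,\mathcal{P}) \leq |g|\log 2$.
\end{proof}

If $\mathcal{R}$ refines $\mathcal{P}$, then directly from the definition,
\begin{equation}\label{chain rule}
\partial(h,\mathcal{R}) = \partial(h,\mathcal{P}) + \sum_{P \in \mathcal{P}} \partial(Ph,\mathcal{R}).
\end{equation}

\begin{definition}
For the rest of this section, $\epsilon = 1/100$. A finitely supported nonzero $u \geq 0$ is \textit{$M$-flat} if and only if $\|u\|_\infty \leq |u|/M$ and $\partial(u,\mathcal{P}) \leq \epsilon|u|$ whenever $|\mathcal{P}| \leq M$.
\end{definition}

\begin{lemma}\label{flat exists}
Suppose $g_0 < g_1 < \cdots$ are nonnegative, $|g_i| \rightarrow 0$, and $\sum_i |g_i| = \infty$. Call a sum of finitely many consecutive $g_i$ a segment. There is a $t_* > 0$ so that for all $t \in (0,t_*]$, $\eta > 0$, and $M, N \geq 1$, some $M$-flat segment $u$ has support above $N$ and $t \leq |u| \leq t + \eta$.
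\end{lemma}

\begin{proof}
Let $H = \sum_i g_i$. Let $b_m$ be the limit superior of $\partial(JH,\mathcal{P})$ as $\min J \rightarrow \infty$, where $J$ is a finite interval with $1 \leq |JH| \leq 2$ and $\mathcal{P}$ partitions $J$ into at most $m$ intervals. By Lemma \ref{entropy} (ii), $b = \sup_m b_m$ is finite. Fix $m$ with $b_m > b - \epsilon/4$, and let $t_* = 1/(4m)$.

Suppose the conclusion fails for $t,\eta,M,N$. Take $J$ and $\mathcal{P}$ as above with $\partial(JH,\mathcal{P}) > b - \epsilon/4$. Take $J$ above $N$ and so far out that each $g_i$ meeting $J$ has mass at most $\min\{\eta, t/M, t/2\}$. In each $P \in \mathcal{P}$, gather the $g_i$ supported in $P$ into successive segments, closing a segment as soon as its mass reaches $t$. This leaves out mass at most $2t$ from each $P$. So there are at most $2/t$ segments, and their total mass is at least $1/2$.

None of these segments $u$ is $M$-flat, although $\|u\|_\infty \leq |u|/M$. So each has a partition into at most $M$ intervals with $\partial > \epsilon|u|$. Refine $\mathcal{P}$ by separating the segments and then cutting each in this way. The result $\mathcal{R}$ has at most $m' = \lceil 2m + 2M/t \rceil$ members. By (\ref{chain rule}), $\partial(JH,\mathcal{R}) > b - \epsilon/4 + \epsilon/2$. Since $J$ can be taken arbitrarily far out, $b_{m'} > b$. Contradiction.
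\end{proof}

\begin{lemma}\label{RIS}
Let $u = u_1 + \cdots + u_k$, where $u_1 < \cdots < u_k$ are nonnegative and $|u_i| \leq \epsilon|u|$ for all $i$. Suppose that for $i > 1$, $u_i$ is $M_i$-flat with $M_i \geq (2/\epsilon)\max\supp u_{i-1}$. Then
$$G(u) - \sum_i G(u_i) \geq (\log 2 - 4\epsilon)|u|.$$
\end{lemma}

\begin{proof}
Let $y_1 = x_{u_1}$. For $i > 1$, cut $u_i$ into at most $M_i$ successive pieces $w$, each of mass at most $2|u_i|/M_i$, and let $y_i$ be the sum of the vectors $x_w$. Then $\|y_i\| \leq |u_i|$. By flatness,
$$\sum_n u_i(n)\log\frac{y_i(n)}{u_i(n)} \geq G(u_i) - \epsilon|u_i|.$$

Let $y = \sum_i y_i$. Suppose $I_1 < \cdots < I_m$ and $m \leq \min I_1 \leq \max\supp y$. Let $i_0$ be least with $\min I_1 \leq \max\supp u_{i_0}$. The $y_i$ with $i < i_0$ miss these intervals, and $\frac{1}{2}\sum_l \|I_l y_{i_0}\| \leq \|y_{i_0}\| \leq \epsilon|u|$. Let $i > i_0$. For each $l < m$, at most one piece of $u_i$ reaches from $I_l$ or before to $I_{l+1}$ or beyond. Since $m \leq \max\supp u_{i-1}$,
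$$\sum_l \|I_l y_i\| \leq |u_i| + 2m|u_i|/M_i \leq (1 + \epsilon)|u_i|.$$
Also $\|y\|_\infty \leq \epsilon|u|$. Therefore $\|y\| \leq \frac{1}{2}(1 + 3\epsilon)|u|$. Now (\ref{rescale}) gives
$$G(u) \geq \sum_i G(u_i) - \epsilon|u| + |u|\log\frac{2}{1 + 3\epsilon},$$
and $\log(1 + 3\epsilon) \leq 3\epsilon$.
\end{proof}

So cutting a flat vector changes $G$ very little, while separating flat vectors from one another changes it almost as much as possible. The following tests use this to detect the mass of the flat vectors.

\begin{definition}
Let $L = 200$ and $t_j = L^{-2j}$ for $j \geq 1$. A \textit{$j$-test} consists of $L^{2j - 1}$ consecutive finite intervals $Q$, called its \textit{windows}, and a partition $\mathcal{P}_Q$ of each window into at most $L$ intervals.

Let $h : \omega \rightarrow [0,\infty)$. The \textit{score} of the test on $h$ is $\sum_Q \partial(Qh,\mathcal{P}_Q)$. The test is \textit{$N$-accurate} for $h$ if and only if every window $Q$ lies above $N$ and $|Qh|$ is within $1/N$ of $Lt_j$. Let $s_j(h)$ be the limit, as $N \rightarrow \infty$, of the supremum of the scores of the $N$-accurate $j$-tests, where $\sup\emptyset = 0$. Let $S(h) = \{j \geq 1 : s_j(h) > 1/3\}$.
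\end{definition}

Note that the total mass of the windows of an $N$-accurate $j$-test tends to $1$ as $N \rightarrow \infty$.

\begin{lemma}\label{decode}
Let $(g_i : i \in \omega)$ and $t_*$ be as in Lemma \ref{flat exists}. For every nonempty $S \subseteq \{j \geq 1 : t_j \leq t_*\}$, there is a $B \subseteq \omega$ so that $h = \sum_{i \in B} g_i$ satisfies $|h| = \infty$ and $S(h) = S$.
\end{lemma}

\begin{proof}
Use Lemma \ref{flat exists} to choose segments $u_1 < u_2 < \cdots$, divided into consecutive \textit{stretches}, as follows. Each stretch has a \textit{kind} $j \in S$, and each $j \in S$ is the kind of infinitely many stretches. A stretch of kind $j$ lies above $L^{2j} + L$ and consists of $L^{2j}$ segments $u_i$ with $t_j \leq |u_i| \leq (1 + 2^{-i})t_j$. Each $u_i$ is $M_i$-flat, where $M_i \geq (2/\epsilon)\max\supp u_{i-1}$ for $i > 1$. Let $h = \sum_i u_i$. Each stretch has mass at least $1$, so $|h| = \infty$.

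Suppose $j \in S$. Divide a stretch of kind $j$ into windows containing $L$ segments each, and let $\mathcal{P}_Q$ separate these segments. Later stretches give arbitrarily accurate $j$-tests. Since $2/L = \epsilon$, Lemma \ref{RIS} applies in every window. So $s_j(h) \geq \log 2 - 4\epsilon > 1/3$.

Suppose $j \notin S$. Call each stretch of kind greater than $j$ a \textit{fine cell}. Call each segment in a stretch of kind less than $j$ a \textit{coarse cell}. Then $h$ is a sum of successive cells, each of mass at least $L^2t_j$. Consider an $N$-accurate $j$-test with $N$ large. Its windows are of three sorts.

(I) Windows meeting two cells. The test meets at most $L^{2j-2} + 2$ cells, so there are at most $2L^{2j-2}$ such windows. Their total mass is at most $2/L + o(1)$. By Lemma \ref{entropy} (ii), they contribute at most $\epsilon$ to the score.

(II) Windows meeting only a coarse cell $u_i$. The intervals of the test, together with the two intervals outside it, form a partition $\mathcal{R}$ with at most $L^{2j} + 2$ members. For large $N$, this number is at most $M_i$. By (\ref{chain rule}), the windows of this sort for a given $u_i$ contribute at most $\partial(u_i,\mathcal{R}) \leq \epsilon|u_i|$. The coarse cells meeting the test have total mass at most $2$. So the total contribution is at most $2\epsilon$.

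(III) Windows $Q$ meeting only a fine cell, of kind $j' > j$. Write $t = t_{j'}$. Let $\mathcal{R}$ be obtained from $\mathcal{P}_Q$ by also separating the segments. Then $|\mathcal{R}| \leq L^{2j'} + L$, so $\partial(Qh,\mathcal{R}) \leq |Qh|\log 2$. For $P \in \mathcal{P}_Q$, the segments lying wholly in $P$ have total mass at least $|Ph| - 4t$. If their total mass is at least $200t$, then Lemma \ref{RIS} applies to them. Together with Lemma \ref{entropy} (i), this shows that in all cases
$$\partial(Ph,\mathcal{R}) \geq (\log 2 - 4\epsilon)(|Ph| - 204t).$$
By (\ref{chain rule}), $\partial(Qh,\mathcal{P}_Q) \leq 4\epsilon|Qh| + 204Lt$. Here $204Lt \leq 1.02\,t_j$, while $\epsilon|Qh| \rightarrow 2t_j$. So $\partial(Qh,\mathcal{P}_Q) \leq 5\epsilon|Qh|$ for large $N$. The total contribution is at most $6\epsilon$.

Hence $s_j(h) \leq 9\epsilon < 1/3$.
\end{proof}

\begin{theorem}\label{E2 coding}
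Let $E$ be an $\ell_p$-product, with $1 \leq p < \infty$. There is a symmetric $E$-coloring $c$ which takes every value in $\cantorspace$ on every copy of $E_2$ in $E$. In particular, $E_2$ is not Borel weakly compact.
\end{theorem}

\begin{proof}
Let $h_{x,y}(n) = d_n(x(n),y(n))^p$. Let $c(x,y)(i) = 1$ if and only if $S(h_{x,y})$ is infinite in row $i$. This function is symmetric. It is $\borel$ because there are countably many tests and each involves finitely many coordinates.

Suppose $x \ E \ x'$ and $y \ E \ y'$. Write $h = h_{x,y}$ and $h' = h_{x',y'}$. Then $h^{1/p} - (h')^{1/p} \in \ell_p$. By H\"older's inequality, $\sum_{n \in Q} |h(n) - h'(n)| \rightarrow 0$ as $\min Q \rightarrow \infty$, uniformly over intervals $Q$ with $|Qh| \leq 1$. So a sequence of $j$-tests whose accuracy tends to infinity for $h$ has the same property for $h'$. By Lemma \ref{entropy} (iii), the differences of the scores tend to $0$. By symmetry $S(h) = S(h')$, and so $c$ is an $E$-coloring.

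Given a $\borel$ reduction of $E_2$ to $E$, apply Lemma \ref{structure} with $r_i = r(i + 2)^{-1/p}$. The functions $g_i = J_ih_{a,b}$ satisfy the hypotheses of Lemma \ref{flat exists}, and $h_{a_\emptyset,a_B} = \sum_{i \in B} g_i$. Fix $j_0$ with $t_{j_0} \leq t_*$. For $z \in \cantorspace$, apply Lemma \ref{decode} to
$$S = \{j_0\} \cup \{j \geq j_0 : z(\rho(j)) = 1\}.$$
The resulting points $a_\emptyset$ and $a_B$ are inequivalent and $c(a_\emptyset,a_B) = z$. Both are equivalent to points of the given copy, so $z$ is a value of $c$ on that copy. For the last assertion, use the first bit of $c$.
\end{proof}

A set $W$ is \textit{$2$-J\'onsson} if and only if every $f : [W]^2_= \rightarrow W$ omits a value on $[V]^2_=$ for some $V \subseteq W$ in bijection with $W$.

\begin{corollary}
$(\mathsf{ZF + AD})$ $\cantorspace/E_2$ is not $2$-J\'onsson.
\end{corollary}

\begin{proof}
Let $f([x]_{E_2},[y]_{E_2}) = [c(x,y)]_{E_2}$. Under $\mathsf{AD}$, every relation on $\cantorspace$ with nonempty sections has a continuous uniformization on a dense $G_\delta$ set (see \cite{CM}, Section 2). So a bijection of $\cantorspace/E_2$ with $V \subseteq \cantorspace/E_2$ lifts to a map $\Phi$ as in Lemma \ref{structure}. The preceding proof makes choices only from countable sets, and it shows that $f$ maps $[V]^2_=$ onto $\cantorspace/E_2$.
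\end{proof}

\section{The Weakly Compact Metric Products}\label{classification section}

The case divisions in the next proof are familiar from the work of Ding \cite{Ding} and Farah \cite{Farah}.

\begin{theorem}\label{classification}
A nonsmooth metric product $E$ is Borel weakly compact if and only if $E \equiv_\borel E_0$ or $E \equiv_\borel E_3$.
\end{theorem}

\begin{proof}
One direction is Fact \ref{quoted} (iv) and Theorem \ref{E3 wc}. Suppose $E$ is Borel weakly compact. Then every symmetric $E$-coloring with two colors has a homogeneous copy of each $F \leq_\borel E$. By Fact \ref{quoted} (iii), it is enough to show $E \leq_\borel E_3$.

(Case I) $E$ is an $\ell_p$-product. Let $e_n(\delta)$ be the largest distance in $X_n$ which is less than $\delta$. Suppose $\sum_n e_n(\delta)^p = \infty$ for every $\delta > 0$. By using $\delta = 1/k$ on successive long intervals, one finds $a_n,b_n \in X_n$ so that $w_n = d_n(a_n,b_n)^p$ tends to $0$ and is not summable. Choose disjoint finite sets $B_i$ with $|\sum_{n \in B_i} w_n - \frac{1}{i+1}| < 2^{-i}$. Send $x \in \cantorspace$ to the point which is $b_n$ for $n \in \bigcup\{B_i : x(i) = 1\}$ and $a_n$ elsewhere. This reduces $E_2$ to $E$, contrary to Theorem \ref{E2 coding}.

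So $\sum_n e_n(\delta)^p < \infty$ for some $\delta$. For large $n$, $e_n(\delta) < \delta/2$, and hence being at distance less than $\delta$ is an equivalence relation on $X_n$. Moreover, $x \ E \ y$ if and only if $d_n(x(n),y(n)) < \delta$ for all large $n$. Thus $E \leq_\borel E_0 \leq_\borel E_3$.

(Case II) $E$ is a $c_0$-product. Color an inequivalent pair by the parity of $\lfloor 1/\lambda(x,y) \rfloor$, where
$$\lambda(x,y) = \min\{1, \limsup_n d_n(x(n),y(n))\}.$$
This is a symmetric $E$-coloring. Apply Lemma \ref{structure} with constant sequences $(r_i : i \in \omega)$, and consider the pair $(a_\emptyset,a_\omega)$. This shows that $\lambda$ takes all sufficiently small positive values on any copy of a connected product. Such a copy is not homogeneous. So no subsequence of $(X_n : n \in \omega)$ has a connected product.

It follows that for each $\varepsilon > 0$ there is a $k$ so that, for all large $n$, the ends of every $(1/k)$-chain in $X_n$ are at distance less than $\varepsilon$. Therefore $x \ E \ y$ if and only if, for each $k \geq 1$, $x(n)$ and $y(n)$ are joined by a $(1/k)$-chain for all large $n$. For fixed $k$, this condition is an equivalence relation reducible to $E_0$. Hence $E \leq_\borel E_3$.
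\end{proof}

\section{Conclusion}

The following questions remain.

\begin{question}
Is every nonsmooth Borel weakly compact equivalence relation bireducible with $E_0$, $E_3$, or $\linf$? In particular, can a countable $\borel$ equivalence relation which is not hyperfinite be Borel weakly compact?
\end{question}

\begin{question}
Given a $\borel$ equivalence relation $F$, is there a $\borel$ equivalence relation $E$ so that every symmetric $E$-coloring with two colors has a homogeneous copy of $F$? By Theorem \ref{linf wc}, $E = \linf$ works whenever $F$ is $K_\sigma$.
\end{question}

\begin{thebibliography}{99}

\bibitem{CM} W. Chan and C. Meehan, \textit{Definable combinatorics of some Borel equivalence relations}, arXiv preprint, September 2017.

\bibitem{Clemens} J. D. Clemens, \textit{Relative primeness and Borel partition properties for equivalence relations}, Trans. Amer. Math. Soc. \textbf{375} (2022), 111--149.

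\bibitem{Conley} C. T. Conley, \textit{Canonizing relations on nonsmooth sets}, J. Symbolic Logic \textbf{78} (2013), 101--112.

\bibitem{Ding} L. Ding, \textit{A trichotomy for a class of equivalence relations}, Sci. China Math. \textbf{55} (2012).

\bibitem{DH} R. Dougherty and G. Hjorth, \textit{Reducibility and nonreducibility between $\ell^p$ equivalence relations}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1835--1844.

\bibitem{Farah} I. Farah, \textit{Basis problem for turbulent actions II: $c_0$-equalities}, Proc. London Math. Soc. \textbf{82} (2001), 1--30.

\bibitem{FJ} T. Figiel and W. B. Johnson, \textit{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. \textbf{29} (1974), 179--190.

\bibitem{Gowers} W. T. Gowers, \textit{Lipschitz functions on classical spaces}, European J. Combin. \textbf{13} (1992), 141--151.

\bibitem{HKL} L. A. Harrington, A. S. Kechris, and A. Louveau, \textit{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

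\bibitem{HK} G. Hjorth and A. S. Kechris, \textit{Recent developments in the theory of Borel reducibility}, Fund. Math. \textbf{170} (2001), 21--52.

\bibitem{KSZ} V. Kanovei, M. Sabok, and J. Zapletal, \textit{Canonical Ramsey theory on Polish spaces}, Cambridge University Press, 2013.

\bibitem{Kawach} J. K. Kawach, \textit{An infinite-dimensional version of Gowers' $\mathrm{FIN}_{\pm k}$ theorem}, arXiv:1905.02160.

\bibitem{Kechris} A. S. Kechris, \textit{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \textit{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem{Maurey} B. Maurey, \textit{A remark about distortion}, Geometric aspects of functional analysis (Israel, 1992--1994), Birkh\"auser, 1995, 131--142.

\bibitem{OS} E. Odell and Th. Schlumprecht, \textit{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.

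\bibitem{Rosendal} C. Rosendal, \textit{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70} (2005), 1325--1340.

\bibitem{Shani} A. Shani, \textit{The finite Friedman--Stanley jumps: generic dichotomies for Borel homomorphisms}, arXiv:2405.18360.

\end{thebibliography}

\end{document}
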